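\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\def\Z{\mathbb Z}
\def\HH{\mathbb H}
\def\PP{\mathbb P}
\def\EE{\mathbb E}
\def\eps{\varepsilon}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\scp}{sc}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{conjecture}{Conjecture}
\numberwithin{equation}{section}

\title{\bf The number of dimensions that distinguish the symmetric from the alternating group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Debaene proved that each of the groups $S_n$ and $A_n$ has an irreducible representation whose dimension does not occur for the other. In either direction, the number of such dimensions is at most the number $\scp(n)$ of self-conjugate partitions of $n$. We show that for large $n$ it is at least $\scp(n)/(\log n)^{C}$. The proof recovers a partition from the large prime factors of its hook product, using additive prime number theory and an entropy argument.
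\end{abstract}

\section{Introduction and statement of results}

How many dimensions of irreducible representations tell $S_n$ and $A_n$ apart? Write $\cd(G)$ for the set of these dimensions for a finite group $G$. Huppert conjectured that if $H$ is nonabelian simple and $\cd(G)=\cd(H)$, then $G$ is the direct product of $H$ and an abelian group. Bessenrodt, Tong-Viet and Zhang \cite{BTZ} proved this for $H=A_n$. Their last step needs $\cd(S_n)\not\subseteq\cd(A_n)$. This was conjectured by Tong-Viet \cite{Tong} and proved by Debaene \cite{Debaene}, who exhibited one element of $\cd(S_n)\setminus\cd(A_n)$ and one of $\cd(A_n)\setminus\cd(S_n)$.

We know of no earlier lower bound for either difference that tends to infinity. The difficulty is that unrelated partitions can give the same dimension. Indeed, Craven \cite{Craven1} showed that the largest multiplicity of a dimension for $S_n$ tends to infinity; see \cite{Craven2} for computations.

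Let $\scp(n)$ be the number of self-conjugate partitions of $n$. It is classical \cite{HR} that
\begin{equation}\label{eq:sc}
\scp(n)\sim \frac{e^{\pi\sqrt{n/6}}}{2\cdot 24^{1/4}\,n^{3/4}}.
\end{equation}
We determine the size of both differences up to a power of $\log n$.

\begin{thm}\label{thm:main}
There is an absolute constant $C$ such that, for all sufficiently large $n$, each of the sets $\cd(S_n)\setminus\cd(A_n)$ and $\cd(A_n)\setminus\cd(S_n)$ has at least $\scp(n)/(\log n)^C$ and at most $\scp(n)$ elements. In particular, each has $n^{-3/4+o(1)}e^{\pi\sqrt{n/6}}$ elements.
\end{thm}

One may take $C=10^6$; we have not tried to optimise it. The threshold for $n$ is not made explicit.

We recall the description of the dimensions \cite{JK}. For a partition $\lambda$ of $n$, let $\Pi(\lambda)$ be the product of its hook lengths and put $f^\lambda=n!/\Pi(\lambda)$. Then $\cd(S_n)$ consists of the numbers $f^\lambda$. The set $\cd(A_n)$ consists of the numbers $f^\lambda$ with $\lambda$ not self-conjugate and the numbers $f^\lambda/2$ with $\lambda$ self-conjugate. This gives the upper bounds in Theorem~\ref{thm:main}.

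Let $v_p(\lambda)$ be the exponent of the prime $p$ in $\Pi(\lambda)$. Call a self-conjugate partition $\lambda$ of $n$ \emph{rigid} if no other partition $\mu$ of $n$ satisfies $v_p(\mu)=v_p(\lambda)$ for all primes $p>\sqrt n$.

\begin{thm}\label{thm:rigid}
For all sufficiently large $n$, at least $\scp(n)/(\log n)^C$ self-conjugate partitions of $n$ are rigid.
\end{thm}

If $\lambda$ is rigid and $n\ge4$, then $f^\mu/f^\lambda$ is not an integral power of $2$ for any $\mu\ne\lambda$. Hence $f^\lambda\notin\cd(A_n)$ and $f^\lambda/2\notin\cd(S_n)$, and distinct rigid partitions give distinct dimensions. So Theorem~\ref{thm:rigid} implies Theorem~\ref{thm:main}.

We expect the following, but do not prove it.

\begin{conjecture}
Almost all self-conjugate partitions are rigid, so that both differences have $(1+o(1))\scp(n)$ elements.
\end{conjecture}

Our only loss comes from prescribing the largest hook of $\lambda$, which we take to be prime and slightly longer than usual. We prove that almost all such $\lambda$ are rigid. The prescribed hook lets us match the long rows and columns of a competitor $\mu$ with those of $\lambda$. The remaining difference between $\mu$ and $\lambda$ then satisfies one linear equation for each large prime. There are fewer equations than unknowns, but an entropy argument shows that they have few small integer solutions, and a random $\lambda$ is compatible with none of the nonzero ones.

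The use of large primes to locate hooks comes from \cite{BBOO} and \cite{Debaene}. Our random model is the self-conjugate version of Fristedt's \cite{Fristedt}. The entropy argument adapts the coin-weighing idea of Erd\H os and R\'enyi \cite{ER} and uses Gaussian sums over lattices as in \cite{Ban}.

\section{Proofs}

Throughout, $n$ is large and $p,q$ denote primes. By the prime number theorem, an interval $J\subset[1,M]$ of length $|J|\ge M/(\log M)^2$ contains $(1+o(1))|J|/\log M$ primes. We need two further facts about primes.

\begin{lem}\label{lem:four}
Every large integer $h$ is a sum of at most four primes, each at least $h/10$.
\end{lem}
\begin{proof}
Every large odd $h$ is a sum of three primes of size $(1+o(1))h/3$; see \cite{MMS}. If $h$ is even, first subtract a prime in $(h/4,h/2]$.
\end{proof}

\begin{lem}\label{lem:binary}
Fix $D>0$. Let $\sigma=\pm1$ and let $J\subset[1,M]$ be an interval with $|J|\ge M/(\log M)^2$. For all but $O_D(M/(\log M)^D)$ even integers $k$ with $k+\sigma J\subset[1,M]$, there are $\gg|J|/(\log M)^2$ primes $q\in J$ such that $k+\sigma q$ is prime.
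\end{lem}
\begin{proof}
This is the theorem of Chudakov, van der Corput and Estermann with one prime confined to $J$, and we follow \cite[\S3.1--3.2]{Vaughan}. Put $S_I(\alpha)=\sum_{p\in I}e^{2\pi ip\alpha}\log p$ and
\[
r(k)=\int_0^1S_{[1,M]}(\alpha)S_J(-\sigma\alpha)e^{-2\pi ik\alpha}\,d\alpha .
\]
Take major arcs of radius $P/M$ around fractions with denominator at most $P=(\log M)^B$. The Siegel--Walfisz theorem gives the usual major arc approximation to $S_I$ for every interval $I\subset[1,M]$. So these arcs contribute $|J|\mathfrak S(k;P)+O(MP^{-1/2})$, where $\mathfrak S(k;P)$ is the truncation of the binary Goldbach singular series $\mathfrak S(k)$. On the minor arcs, apply Bessel's inequality and Vinogradov's bound for $S_{[1,M]}$. Together with the mean square bound for $\mathfrak S(k)-\mathfrak S(k;P)$, this gives
\[
\sum_{k\ne0,\ k+\sigma J\subset[1,M]}\bigl|r(k)-|J|\mathfrak S(k)\bigr|^2\ll M^3(\log M)^{O(1)}/P .
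\]
Since $\mathfrak S(k)\ge1$ for even $k\neq0$, it suffices to take $B$ large.
\end{proof}

We next put coordinates on partitions. Let $\HH=\{\frac12,\frac32,\dots\}$. For a partition $\mu$ of $n$ and an integer $c$, put
\[
\mathcal M=\{\mu_i-i+\tfrac12+c: i\ge1\},\qquad A=\mathcal M\cap\HH,\qquad B=\{b\in\HH:-b\notin\mathcal M\}.
\]
We call the elements of $A$ and $B$ the \emph{coordinates of $\mu$ with charge $c$}. They determine $\mu$, and
\begin{equation}\label{eq:size}
|A|-|B|=c,\qquad \sum_{a\in A}a+\sum_{b\in B}b=n+\frac{c^2}2 .
\end{equation}
For $c=0$ they are the arm and leg lengths of the diagonal boxes, increased by $\frac12$. In that case $|A|=|B|\le\sqrt n$, and $\mu$ is self-conjugate exactly when $A=B$.

Hooks of length $h$ correspond to elements $v\in\mathcal M$ with $v-h\notin\mathcal M$ \cite[\S2.7]{JK}. Their number is therefore
\begin{equation}\label{eq:N}
\begin{split}
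N_\mu(h)={}&\#\{(a,b)\in A\times B:a+b=h\}\\
&+\#\{a\in A:a>h,\ a-h\notin A\}+\#\{b\in B:b>h,\ b-h\notin B\}.
\end{split}
\end{equation}
A hook counted by the first term is of the \emph{first kind}, and \emph{uses} $a$ and $b$. The others are of the \emph{second kind}, and use $a$ or $b$ alone. Each element of $A$, and each element of $B$, is used by at most one hook of any given length.

\begin{lem}\label{lem:hooks}
\begin{enumerate}
\item[(i)] $N_\mu(h+h')\le N_\mu(h)+N_\mu(h')$.
\item[(ii)] If $p>\sqrt n$, then $v_p(\mu)=\sum_{k\ge1}N_\mu(kp)$.
\item[(iii)] Let $G\ge s\ge1$. Suppose that $A'\subset A$ and $B'\subset B$ each have at most $Ge^{-t/s}$ elements above $t$, for all $t\ge0$. Then $O((1+t/s)G^2e^{-t/s})$ hooks longer than $t$ use only elements of $A'$ and $B'$.
\end{enumerate}
\end{lem}
\begin{proof}
For (i), distinguish whether $v-h$ lies in $\mathcal M$. Part (ii) holds because hook lengths are at most $n$. In (iii), the pairs with $a\in(is,(i+1)s]$ contribute $O(G^2e^{-t/s})$ for each $i\le t/s$, as do all pairs with $a>t$. The hooks of the second kind contribute $O(sGe^{-t/s})$.
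\end{proof}

We now describe the random partitions. Put
\[
s=\frac{\sqrt{6n}}\pi,\quad \ell=\log s,\quad u=s\ell,\quad L=s\log\ell,\quad w=(\log\ell)^2,\quad W=ws,
\]
and let $K=2000$ and $\Delta=100K$. Note that
\[
e^{-u/s}=1/s,\qquad e^{-L/s}=1/\ell,\qquad n<1.7s^2,\qquad L=o(W),\qquad W=o(u).
\]
Fix $z\in\HH$ such that
\begin{equation}\label{eq:z}
2z\text{ is prime},\qquad u+\Delta L<z\le u+\Delta L+s .
\end{equation}
All estimates will be uniform in $z$. Let $X\subset\HH$ contain each $x$ independently with probability $\rho(x)=1/(1+e^{x/s})$. Put $\rho(x)=0$ for $x\notin\HH$, and let $X^+=X\cup\{z\}$.

Call an event \emph{negligible} if it lies in the union of an event of probability $O(s^{-2})$ and an event of probability $o(1)$ determined by $X\cap(s,\infty)$. A property holds \emph{typically} if its failure is negligible.

\begin{lem}\label{lem:cond}
Conditionally on $2\sum_{x\in X}x=n-2z$, the set $X$ is the coordinate set of a uniformly random self-conjugate partition of $n-2z$, and a negligible event has probability $o(1)$.
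\end{lem}
\begin{proof}
A set with this sum has probability $e^{-(n-2z)/2s}/Z$, where $\log Z=\sum_{x\in\HH}\log(1+e^{-x/s})=\pi^2s/12+O(1)$. By \eqref{eq:sc},
\begin{equation}\label{eq:ratio}
\scp(n-2z)\asymp\scp(n)e^{-z/s},
\end{equation}
and the conditioning event has probability $\asymp s^{-3/2}$.

It remains to show that its probability given $X\cap(s,\infty)$ is always $O(s^{-3/2})$. For $x\le s$ we have $\frac14\le\rho(x)\le\frac12$. So we may mark $x$ with probability $2\rho(x)$, and put each marked $x$ into $X$ by a fair coin. At least $s/3$ positions are marked, except with exponentially small probability. Now apply the theorem of S\'ark\"ozy and Szemer\'edi \cite{SS}: at most $O(2^mm^{-3/2})$ subsets of a set of $m$ positive numbers have the same sum.
\end{proof}

Put $t_+=4\Delta L$ and $t_-=\Delta L/4$, and consider the four intervals
\[
I_1=u-10L+(0,s],\qquad I_2=u-4KL+(0,s],\qquad I_\pm=t_\pm+(0,s].
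\]
Writing $\nu(I)=\sum_{x\in I}\rho(x)$, we have $\nu(I_1)\asymp\ell^{10}$, $\nu(I_2)\asymp\ell^{4K}$ and $\nu(I_\pm)\asymp se^{-t_\pm/s}$.

Since $2z$ is odd, for each $b\in\HH$ there is a unique sign $\sigma=\sigma(b)$ such that $b-\sigma z$ is even. Apply Lemma~\ref{lem:binary} with $M=3u$, $J=z+\sigma I_\sigma$ and $k=b-\sigma z$. We obtain a set $\mathcal E\subset\HH$, independent of $X$, with $|\mathcal E|\ll s\ell^{-4K}$ and the following property. For each $b\in\HH\cap[u/2,2u]$ outside $\mathcal E$, there are $\gg s/\ell^2$ positions $y\in I_\sigma$ such that $z+\sigma y$ and $b+y$ are both prime.

\begin{lem}\label{lem:typical}
Typically the following statements hold, where $b\in\HH$ and $d\in\Z$, $|d|\le3u$.
\begin{enumerate}
\item[(T1)] $|X\cap(t,\infty)|\le\ell^2se^{-t/s}$ for all $t\ge0$; in particular $\max X\le u+2L$. Also $|X\cap(0,s]|\le0.6s$ and $\sum_{x\in X,\,s<x\le W}e^{x/s}\le w^2s$.
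\item[(T2)] For $I\in\{I_1,I_2\}$ and $b\le2u$, there are $\gg\nu(I)/\ell$ elements $y\in X\cap I$ with $b+y$ prime.
\item[(T3)] For $b\in[u/2,2u]\setminus\mathcal E$ and $\sigma=\sigma(b)$, there are $\gg\nu(I_\sigma)/\ell^2$ elements $y\in X\cap I_\sigma$ with $z+\sigma y$ and $b+y$ prime.
\item[(T4)] For each of the four intervals $I$ and each $d\ne0$,
\[
\#\{y\in X\cap I:y+d\in X\}\ll\ell+\sum_{y\in I}\rho(y)\rho(y+d).
\]
Moreover $\#\{y\in X\cap I_2:y+d\in\mathcal E\}\ll\ell$.
\item[(T5)] For $m\in\Z+\frac12$ with $|m|\le W$, the number $r(m)$ of primes $p\in(0.7u,0.7u+s]$ with $p-m\in X$ satisfies $r(m)\asymp s^{0.3}\ell^{-1}e^{m/s}$.
\item[(T6)] For $b\in(2\Delta L,2u]\setminus X^+$, there are $O(\ell^2)$ elements $y\in X\cap I_1$ with $b+y\in X^++X^+$.
\end{enumerate}
\end{lem}
\begin{proof}
By Markov's inequality, $|X\cap(is,\infty)|\le\ell^2se^{-i-1}$ for all $1\le i\le2\ell$, with probability $1-O(1/\ell)$. This implies the first part of (T1). Its last part also follows from Markov's inequality. Both events depend only on $X\cap(s,\infty)$.

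The remaining part of (T1), and (T2)--(T5), follow from Chernoff's bounds and a union bound over $O(u)$ values of $b$, $d$ or $m$. In (T4), split the $y$ into two classes, within each of which the pairs $\{y,y+d\}$ are disjoint.

For (T6), fix $b$ and consider the triples $(y,x_1,x_2)$ with
\[
y\in X\cap I_1,\qquad x_1,x_2\in X^+\setminus\{y\},\qquad x_1+x_2=b+y .
\]
If $b\notin X^+$, every representation of $b+y$ is of this form. Here $h=b+y\ge z+\Delta L/2$. Apart from at most one $y$, for which $h=2z$, the expected number of representations of $h$ is at most $he^{-h/s}+\rho(h/2)+2\rho(h-z)\ll\ell^{-\Delta/2}$. So the expected number of triples is at most $1$.

As in \cite{ET}, it follows that $\lceil\ell\rceil$ triples with pairwise disjoint sets $\{y,x_1,x_2\}\setminus\{z\}$ exist with probability at most $1/\lceil\ell\rceil!\le s^{-10}$. Otherwise, some $O(\ell)$ elements $a\in X$ meet every triple. If $a$ occurs as $x_1$ or $x_2$, then $y+b-a\in X^+$. Since $b\neq a$, and $y+b-a\ge\Delta L$ by (T1), property (T4) leaves $O(\ell)$ values of $y$ for each $a$.
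\end{proof}

We turn to the linear equations. Let $\mathcal W=\HH\cap(0,W]$. Extend each $g\in\Z^{\mathcal W}$ to an odd function on $\Z+\frac12$ that vanishes outside $[-W,W]$. Put
\[
Q(g)=\sum_{m\in\mathcal W}\Bigl(1+\frac ms\Bigr)g(m)^2,\qquad\eps=w^{-1/8}.
\]
Let $\Lambda$ be the lattice of all $g\in\Z^{\mathcal W}$ such that
\begin{equation}\label{eq:lattice}
\sum_{x\in X}g(p-x)=0\qquad\text{for all primes }p\in(0.6u,0.9u].
\end{equation}
It depends only on $X\cap(u/2,u)$. The next statement is proved in Section~\ref{sec:entropy}.

\begin{prop}\label{prop:theta}
With probability $1-o(1)$ we have $\sum_{g\in\Lambda}e^{-\eps Q(g)}\le\exp(se^{-20w})$.
\end{prop}

Say that $g$ is \emph{compatible} with $X$ if, for all $m\in\mathcal W$, we have $m\in X$ whenever $g(m)<0$ and $m\notin X$ whenever $g(m)>0$. Write $e^{-\Phi(g)}$ for the probability of this event. With $m$ running over $\mathcal W$,
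\begin{equation}\label{eq:Phi}
\Phi(g)\gg\sum_{g(m)<0}\Bigl(1+\frac ms\Bigr)+\#\{m\le20s:g(m)\ne0\}.
\end{equation}

\begin{lem}\label{lem:nog}
Typically there is no nonzero $g\in\Lambda$ with entries in $[-2,2]$ that is compatible with $X$, has $2\eps Q(g)\le\Phi(g)$, and satisfies
\begin{equation}\label{eq:all}
\sum_{k\ge1}\sum_{x\in X^+}g(kp-x)=0\qquad\text{for all primes }p>2W.
\end{equation}
\end{lem}
\begin{proof}
Put $R=se^{-19w}$. Fix $\Lambda$ satisfying the bound of Proposition~\ref{prop:theta}. The set $X\cap\mathcal W$ is independent of $\Lambda$. So a vector $g$ as in the statement with $Q(g)\ge R$ exists with probability at most
\[
\sum_{g\in\Lambda,\ Q(g)\ge R}e^{-2\eps Q(g)}\le\exp(-\eps R+se^{-20w})\ll s^{-2}.
\]

There are at most $(5W)^R\le\exp(se^{-18w})$ vectors in $\{-2,\dots,2\}^{\mathcal W}$ with $Q(g)<R$. Fix a nonzero one, and let $m_0$ be the largest element of its support. Reveal first $X\cap(12W,\infty)$, and then the rest of $X$ in increasing order. For $p\in(10W,11W]$, the last position revealed that affects \eqref{eq:all} is $p+m_0$, and its coefficient is $-g(m_0)\ne0$. So each of these $\gg W/\ell$ equations holds with conditional probability at most $1-e^{-12w}/2$. They all hold with probability at most $\exp(-se^{-13w})$. A union bound finishes the proof.
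\end{proof}

We can now prove rigidity. The rest of the argument is deterministic.

\begin{thm}\label{thm:det}
Suppose that $X$ satisfies the conclusions of Lemmas~\ref{lem:typical} and~\ref{lem:nog}, and that $2\sum_{x\in X}x=n-2z$. Then the self-conjugate partition $\lambda$ of $n$ with coordinate set $X^+$ is rigid.
\end{thm}
\begin{proof}
Let $\mu$ be a partition of $n$ with $v_p(\mu)=v_p(\lambda)$ for all $p>\sqrt n$.

\medskip\noindent\textbf{Step one: the largest hook.}
Start with the coordinates of $\mu$ with charge $0$, and put $F(t)=|A\cap(t,\infty)|+|B\cap(t,\infty)|$. A hook of length $h$ uses a coordinate at least $h/2$, so $N_\lambda(h)\le2|X^+\cap[h/2,\infty)|$. By (T1) and Lemma~\ref{lem:hooks}(ii),
\[
N_\mu(p)\le v_p(\lambda)\ll s\ell^{-8}\qquad(p\ge20L).
\]
Lemmas~\ref{lem:four} and~\ref{lem:hooks}(i) give the same bound for $N_\mu(h)$ for all $h\in(200L,400L]$. Since $|A|=|B|<2s$, each coordinate above $400L$ is used by at least $100L$ hooks of the second kind with length in this interval. Hence $F(400L)\ll s\ell^{-8}$.

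Let $2s\le t\le2u$. By the last bound, each coordinate above $t+401L$ is used by a hook of the second kind of length $p$ for all but $O(s\ell^{-8})$ primes $p\in(t,t+s]$. So $(1-o(1))F(t+401L)$ is at most the average of $v_p(\lambda)$ over these primes.

Call a hook \emph{ordinary} if it does not use $z$. By Lemma~\ref{lem:hooks}(iii), $\lambda$ has $O(\ell^5s^2e^{-t/s})$ ordinary hooks longer than $t$. Each hook length has at most one prime factor above $\sqrt n$, so these hooks contribute $O(\ell^6se^{-t/s})$ to the average. The hooks using $z$ contribute
\begin{itemize}
\item $O(\ell)$ in all cases;
\item at most $2+o(1)$ if $t\ge u$, because only $s^{o(1)}$ hooks are longer than $2u$;
\item $o(1)$ if $t\ge z+9L$, by (T1).
\end{itemize}
Using also the trivial bound $F(t)<4s$ for small $t$, we obtain
\[
F(t)\ll\ell^{411}se^{-t/s}\quad(0\le t\le u+410L),\qquad F(u+410L)\le2,\qquad F(z+410L)=0.
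\]

Since $2z$ is prime and $v_{2z}(\lambda)\geq1$, the partition $\mu$ has a hook of length divisible by $2z$. This hook must be of the first kind and of length $2z$. So $z-c\in A$ and $z+c\in B$ for some integer $c$ with $|c|\le410L$, and these are the only coordinates above $u+410L$.

From now on $A$ and $B$ denote the coordinates of $\mu$ \emph{with charge $c$}. Then $z\in A\cap B$. Changing the charge costs a factor $O(\ell^{410})$ in the bound for $F$. With Lemma~\ref{lem:hooks}(iii), this gives for $0\le t\le3u$:
\begin{gather}
\#\{b\in A\cup B:\ b\ne z,\ b>t\}<\ell^Kse^{-t/s},\label{eq:count}\\
\text{$\lambda$ and $\mu$ have at most $\ell^Ks^2e^{-t/s}$ ordinary hooks longer than $t$.}\label{eq:ord}
\end{gather}
In particular, every coordinate other than $z$ is at most $u+KL$.

No hook of $\lambda$ or $\mu$ is longer than $2z$, and only $s^{o(1)}$ are longer than $2u$. Hence $N_\mu(p)=N_\lambda(p)$ for all primes $p>z$, and for all but $s^{o(1)}$ primes $p>u$. Note also that all hooks longer than $z$ are of the first kind.

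\medskip\noindent\textbf{Step two: large coordinates of $\mu$.}
We claim that
\begin{equation}\label{eq:claim}
\begin{gathered}
\text{$b\in A\cup B$ lies in $X^+\cup\mathcal E$ whenever}\\
b\ge u-\Delta L/8,\quad\text{or}\quad b\ge u-2\Delta L\ \text{ and }\ \sigma(b)=+.
\end{gathered}
\end{equation}
Suppose that $b$ is a counterexample. Put $\sigma=\sigma(b)$, $t=t_\sigma$ and $\nu=\nu(I_\sigma)$. By (T3) there are $\gg\nu/\ell^2$ elements $y\in X\cap I_\sigma$ such that $q=z+\sigma y$ and $p=b+y$ are prime. If $\sigma=+$, then $p\ge z+\Delta L/2$. If $\sigma=-$, then $u+\Delta L/8\le p<z$. We discard three classes of $y$, each of size $o(\nu/\ell^2)$.

(a) Those with $p\in X^++X^+$. Write $p=x_1+x_2$ with $x_1\ge x_2$. Then $x_1\ge u/3$ and $y+(b-x_1)=x_2\in X$, where $b-x_1\ne0$. By (T4), the number of such $y$ is
\[
\ll\sum_{x_1\in X^+\cap[u/3,\ b+t+s]}\bigl(\ell+\nu e^{-(b+t-x_1)/s}\bigr)\ll\ell^3s^{2/3}+\nu\ell^{3-\Delta/8}.
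\]
Here we used $\sum_{x\in X}e^{x/s}\ll\ell^3s$, which follows from (T1), and the fact that $x_1=z$ occurs only if $\sigma=+$.

(b) Those for which $\lambda$ or $\mu$ has an ordinary hook of length $q$, or for which $N_\lambda$ and $N_\mu$ differ at $p$ or $q$. By \eqref{eq:ord} there are $\ll\nu\ell^{K-\Delta/2}$ of these.

(c) If $\sigma=-$, those with $z-p\in A\cup B$. Since $z-p\ge(3\Delta/4-K)L-s$, by \eqref{eq:count} there are $\ll\nu\ell^{2K-\Delta/2}$ of these.

Take a remaining $y$. By (b) and \eqref{eq:N}, the equality $N_\mu(q)=N_\lambda(q)$ reads $1_A(y)+1_B(y)=2$ if $\sigma=+$, and $2-1_A(y)-1_B(y)=0$ if $\sigma=-$. So $y\in A\cap B$, and $\mu$ has an ordinary hook of length $p$. On the other hand, $\lambda$ has no hook of the first kind of length $p$ by (a), and $p>\max X$. If $\sigma=+$, this gives $N_\lambda(p)=0<N_\mu(p)$. If $\sigma=-$, it gives $N_\lambda(p)\le2$, while $N_\mu(p)\ge3$ by (c). Both contradict (b), which proves \eqref{eq:claim}.

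\medskip\noindent\textbf{Step three: $X\cap I_1\subset A\cap B$.}
Let $x\in X\cap I_1$. By (T2) there are $\gg\ell^{4K-1}$ elements $y\in X\cap I_2$ with $p=x+y$ prime. For each of them $p>z$ and $N_\mu(p)=N_\lambda(p)\ge2$.

Suppose that a hook of $\mu$ of length $p$ uses coordinates $a\ge b$ with $a\ne x$. Then $a>u-(2K+5)L$, which leaves $O(\ell^{3K+5})$ possibilities for $a$. If $a\ne z$, then $b\ge u-(5K+10)L\ge u-\Delta L/8$. If $a=z$, then $b\ge u-2\Delta L$, and $\sigma(b)=+$ because $b+z$ is odd. In both cases $b\ne z$, so \eqref{eq:claim} gives
\[
y+(x-a)=b\in X\cup\mathcal E .
\]
As $b\geq u/2$, property (T4) leaves $O(\ell)$ values of $y$ for each $a$.

Since $3K+6<4K-1$, there is a $y$ for which every hook of $\mu$ of length $x+y$ uses $x$. There are at least two such hooks, so $x\in A\cap B$.

\medskip\noindent\textbf{Step four: $A$, $B$ and $X^+$ agree above $W$.}
Suppose that $b\in A\cup B$ exceeds $2\Delta L$ and is not in $X^+$. By (T2) and (T6), there is a $y\in X\cap I_1$ such that $p=b+y$ is prime and $p\notin X^++X^+$. As $p>z$, we have $N_\lambda(p)=0$. But $N_\mu(p)\ge1$ by Step three, a contradiction. So all coordinates of $\mu$ above $2\Delta L$ lie in $X^+$.

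Now let $b\in X$ exceed $W$, and choose $y\in X\cap I_1$ with $p=b+y$ prime. Then $p-z>2\Delta L$, so every pair in $A\times B$ with sum $p$ lies in $X^+\times X^+$. Since $N_\mu(p)=N_\lambda(p)$, every pair in $X^+\times X^+$ with sum $p$ lies in $A\times B$. Hence $b\in A\cap B$.

\medskip\noindent\textbf{Step five: the remaining coordinates.}
For $m\in\mathcal W$ put
\[
g(m)=1_A(m)+1_B(m)-2\cdot1_X(m).
\]
Then $g$ is compatible with $X$, and $g(m)=0$ only if $A$, $B$ and $X$ agree at $m$. So it suffices to show that $g=0$. By Step four and \eqref{eq:N},
\[
N_\mu(h)-N_\lambda(h)=\sum_{x\in X^+}g(h-x)\qquad(h>2W).
\]
Here the terms with $x<h$ come from hooks of the first kind, and those with $x>h$ from hooks of the second kind. Thus \eqref{eq:all} holds. For $p\in(0.6u,0.9u]$ we have $p+W<z<2p-W$, so \eqref{eq:all} reduces to \eqref{eq:lattice}, and $g\in\Lambda$. By the conclusion of Lemma~\ref{lem:nog}, it now suffices to prove
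\begin{equation}\label{eq:goal}
Q(g)\ll(\log w)^2\,\Phi(g).
\end{equation}

Below, $m$ runs over $\mathcal W$ and $\Phi=\Phi(g)$. Put $\Sigma=\sum_{g(m)>0}m/s$. By \eqref{eq:Phi}, $Q(g)\ll\Phi+\Sigma$. By \eqref{eq:size}, we have $\sum_mmg(m)=c^2/2$ and $|c|\le\#\{m:g(m)\ne0\}$. Hence
\[
\Sigma\le O(\Phi)+\frac{c^2}{2s},\qquad|c|\le O(\Phi)+\frac\Sigma{20}.
\]
If $|c|\le20s$, then $c^2/2s\le10|c|$, so $\Sigma\ll\Phi$ and \eqref{eq:goal} follows.

Suppose that $c>20s$; the case $c<-20s$ is symmetric. If $m\le s$ and $m\notin A$, then $c-m>19s$ is a coordinate of $\mu$ with charge $0$. There are at most $n/19s<s/10$ such $m$. By (T1), $g(m)>0$ for $\gg s$ values $m\le s$, and so $\Phi\gg s$.

To bound $c$, sum \eqref{eq:lattice} over the primes in (T5). This gives $\sum_mg(m)(r(m)-r(-m))=0$. The factor $r(m)-r(-m)$ is always $O(s^{0.3}\ell^{-1}e^{m/s})$, and it is positive and of this order once $m/s$ exceeds a constant. Since $g$ is negative only on $X$, property (T1) yields
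\[
\sum_{g(m)\ne0}e^{m/s}\ll s+\sum_{m\in X\cap\mathcal W}e^{m/s}\ll w^2s .
\]
So only $O(s)$ elements of the support of $g$ exceed $2s\log w$, and $|c|\ll s\log w$. Therefore $\Sigma\ll\Phi+s(\log w)^2$, which again gives \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
There are $\asymp s/\ell$ values of $z$ satisfying \eqref{eq:z}. For each of them, Lemmas~\ref{lem:cond}, \ref{lem:typical} and~\ref{lem:nog} and Theorem~\ref{thm:det} give $(1-o(1))\scp(n-2z)$ rigid partitions of $n$ with largest coordinate $z$. By \eqref{eq:ratio}, $\scp(n-2z)\asymp\scp(n)s^{-1}\ell^{-\Delta}$. The total is $\gg\scp(n)\ell^{-\Delta-1}$.
\end{proof}

\section{Entropy estimates}\label{sec:entropy}

It remains to prove Proposition~\ref{prop:theta}. We write $H$ for Shannon entropy. Entropies are computed for fixed $X$, and $\EE$ in front of an entropy averages over $X$.

The first lemma says that one random signed sum reveals a good share of the entropy of a vector. Its factor $\log\ell$ makes up for the shortage of equations.

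\begin{lem}\label{lem:weigh}
Let $V$ be a random vector in $\Z^R$, where $R\le40\ell$, with entries bounded by $2\ell^{0.6}$ in absolute value. Let $\xi\in\{\pm1\}^R$ be uniform and independent of $V$. If $\mathcal V\subset\Z^R$ has at most $e^h$ elements and $h\ge\ell^{2/3}$, then
\[
H(\xi\cdot V\mid\xi)\ge c_1\frac{\log\ell}h\Bigl(H(V)-6\ell^2\bigl(\PP(V\notin\mathcal V)+e^{-\sqrt\ell}\bigr)\Bigr),
\]
where $c_1>0$ is an absolute constant.
\end{lem}
\begin{proof}
Put $k=\sqrt\ell$, $i(v)=-\log\PP(V=v)$ and $j(v)=-\log\PP(\xi\cdot(V-v)=0)$. By Jensen's inequality, $H(\xi\cdot V\mid\xi)\ge\EE j(V)$. We show that $j(v)\gg i(v)(\log\ell)/h$ for most $v$.

A nonzero vector is orthogonal to $\xi$ with probability at most $\frac12$, so $j(v)\ge(1-e^{-i(v)})/2$. This suffices when $i(v)\le3k\log\ell$.

Call $v$ \emph{heavy} if $V$ lies within Hamming distance $k$ of $v$ with probability greater than $k^{-1/2}$. By the Erd\H os--Littlewood--Offord inequality \cite{Erdos}, a vector with more than $k$ nonzero entries is orthogonal to $\xi$ with probability at most $k^{-1/2}$. So if $v$ is not heavy, then $j(v)\ge-\log(2k^{-1/2})\ge\frac15\log\ell$. This suffices when $i(v)\le2h$.

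Let $\mathcal B$ be the event that neither case applies to $V$. A Hamming ball of radius $k$ contains at most $\ell^{2k}$ possible values of $V$, so at most $k^{1/2}\ell^{2k}$ values are heavy. Hence $V$ is heavy with $i(V)>3k\log\ell$ with probability at most $e^{-k}$. Also $\PP(i(V)>2h)\le\PP(V\notin\mathcal V)+e^{-h}$. Thus $\PP(\mathcal B)\le\PP(V\notin\mathcal V)+2e^{-k}$.

Finally, $V$ takes at most $e^{\ell^2}$ values, so $\EE[i(V)1_{\mathcal B}]\le2\ell^2\PP(\mathcal B)+2\ell^2e^{-\ell^2}$. Since $H(V)=\EE i(V)$ and $j\ge0$, the lemma follows.
\end{proof}

We divide some of the equations \eqref{eq:lattice} into independent blocks. Put $J=\lfloor\ell/(25w)\rfloor$. For $1\le j\le2J$, let $a_j=0.6u+3jW$, let $\mathcal P_j$ be the set of primes in $(a_j,a_j+W]$, and define
\[
T_jg=\Bigl(\sum_{x\in X}g(p-x)\Bigr)_{p\in\mathcal P_j}.
\]
The map $T_j$ depends only on $X\cap(a_j-W,a_j+2W]$, so these maps are independent. Put $T'=(T_1,\dots,T_J)$ and $T''=(T_{J+1},\dots,T_{2J})$. Then $\Lambda\subset\ker T'\cap\ker T''$.

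\begin{lem}\label{lem:extract}
Let $T\in\{T',T''\}$ and $w^{-2}\le\eta\le w$. Let $D$ be a random vector in $\Z^{\mathcal W}$, independent of $T$, which always satisfies $\|D\|_1\le\eta s$ and $\|D\|_\infty\le2\ell^{0.6}$. Then, for an absolute constant $c_2>0$,
\[
\EE H(D\mid TD)\ll W\exp\Bigl(-\frac{c_2\log\ell}{\eta\log w}\Bigr)+se^{-\ell^{1/4}}.
\]
\end{lem}
\begin{proof}
Counting the possible values of $D$ gives $H(D)\ll W$. Consider a component $T_j$ of $T$. Fix the earlier components, and let $Y$ be the list of their values at $D$.

Put $\kappa=2\ell/W$. On $(a_j-W,a_j+2W]$ we have $\kappa\le\rho(x)\le\frac12$. So on this interval we can couple $X$ with a set $\widetilde X$ of the same distribution, such that
\[
1_X-1_{\widetilde X}=\sum_{x\in U}\xi_x1_{\{x\}}.
\]
Here $U$ contains each position independently with probability $\kappa$, and the $\xi_x$ are independent uniform signs. Define $\widetilde T_j$ from $\widetilde X$, and put $V_p=(D(p-x))_{x\in U}$. Then $T_jD-\widetilde T_jD=(\xi\cdot V_p)_{p\in\mathcal P_j}$. By subadditivity and the chain rule,
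\begin{equation}\label{eq:chain}
2\EE H(T_jD\mid Y)\ge\EE_U\sum_{p\in\mathcal P_j}H\bigl(\xi\cdot V_p\mid\xi,Y,(V_q)_{q<p}\bigr).
\end{equation}

By Chernoff's bound, $|U|\le40\ell$ except with probability $2^{-40\ell}$. For each fixed value of $D$, the norm $\|V_p\|_1$ is a sum of independent terms of size at most $2\ell^{0.6}$, with mean at most $4\eta\ell/w$. So it exceeds $24\eta\ell/w$ with probability at most $e^{-\ell^{1/3}}$. When $|U|\le40\ell$, the set $\mathcal V$ of vectors in $\Z^U$ obeying this bound has at most $e^h$ elements, where we may take $h\asymp\eta\ell(\log w)/w$.

For each such $U$, apply Lemma~\ref{lem:weigh} to the conditional distributions of $V_p$ in \eqref{eq:chain}. The conditional entropies of the $V_p$ add up to their joint entropy given $Y$. Hence
\[
2\EE H(T_jD\mid Y)\ge c_1\frac{\log\ell}h\Bigl(\EE_UH\bigl((V_p)_{p\in\mathcal P_j}\mid Y\bigr)-O\bigl(W\ell^2e^{-\ell^{1/3}}\bigr)\Bigr).
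\]

The vectors $V_p$ reveal $D(m)$ whenever $p-m\in U$ for some $p\in\mathcal P_j$. Since $|\mathcal P_j|\sim W/\ell$, each $m\in\mathcal W$ is revealed with probability at least $\frac12$. If $\mathcal C$ is the revealed set, the chain rule gives, as in Shearer's inequality,
\[
H\bigl((V_p)_p\mid Y\bigr)\ge\sum_{m\in\mathcal C}H\bigl(D(m)\mid Y,(D(m'))_{m'<m}\bigr).
\]
The average of the right side over $U$ is at least $\frac12H(D\mid Y)$.

Since $H(D\mid Y,T_jD)=H(D\mid Y)-H(T_jD\mid Y)$, we conclude that
\[
\EE H(D\mid Y,T_jD)\le(1-\gamma)H(D\mid Y)+\gamma se^{-\ell^{1/4}},\qquad\gamma\asymp\frac{w\log\ell}{\eta\ell\log w}.
\]
Iterating over the $J\asymp\ell/w$ components of $T$ proves the lemma.
\end{proof}

To pass from entropy to the number of lattice points, let $\pi_\theta$ be the probability measure on $\Z^{\mathcal W}$ proportional to $e^{-\theta Q}$, where $\theta>0$. For a lattice $\Gamma$, put $\Theta_\theta(\Gamma)=\sum_{g\in\Gamma}e^{-\theta Q(g)}\ge1$.

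\begin{lem}\label{lem:gauss}
Let $T$ be a linear map on $\Z^{\mathcal W}$ with kernel $\Gamma$. Let $G$ have distribution $\pi_\theta$ conditioned on a finite set $\mathcal G$ with $\pi_\theta(\mathcal G)\ge\frac12$. Then $\log\Theta_\theta(\Gamma)\le H(G\mid TG)+\log2$.
\end{lem}
\begin{proof}
We have $Q(G+g)+Q(G-g)=2Q(G)+2Q(g)$. Pairing $g$ with $-g$ therefore gives $\pi_\theta(G+\Gamma)\ge\pi_\theta(G)\Theta_\theta(\Gamma)$. Hence
\[
H(G\mid TG)=\EE_G\log\frac{\pi_\theta(\mathcal G\cap(G+\Gamma))}{\pi_\theta(G)}\ge\log\Theta_\theta(\Gamma)-\EE_G\log\frac{\pi_\theta(G+\Gamma)}{\pi_\theta(\mathcal G\cap(G+\Gamma))}.
\]
By Jensen's inequality, the last expectation is at most $-\log\pi_\theta(\mathcal G)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:theta}]
We use $T'$ to get a weak bound, and then $T''$ to improve it.

Let $\theta\in\{\eps/8,\eps\}$. Under $\pi_\theta$ the entries $G(m)$ are independent, and $G(m)^2$ has mean $O(e^{-a/2}/a)$, where $a=\theta(1+m/s)$. So $\|G\|_1$ has mean $O(s/\eps^2)$. Also $\|G\|_\infty\le\ell^{0.6}$ with probability $1-o(1)$.

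Take $\theta=\eps/8$, and condition on $\|G\|_\infty\le\ell^{0.6}$ and $\|G\|_1\le\eta s$, where $\eta$ is a large constant times $\eps^{-2}=w^{1/4}$. Since $\log\ell=w^{1/2}$, Lemmas~\ref{lem:extract} and~\ref{lem:gauss} give $\EE\log\Theta_{\eps/8}(\ker T')\ll sw^{-5}$. So with probability $1-o(1)$,
\begin{equation}\label{eq:first}
\log\Theta_{\eps/8}(\ker T')\le sw^{-4}.
\end{equation}
Fix such a $T'$.

Now take $\theta=\eps$. For $\|G\|_\infty\le\ell^{0.6}$, let $G^*$ minimise $Q$ among the vectors in $G+\ker T'$ with supremum norm at most $\ell^{0.6}$. Break ties by a fixed rule, so that $G^*$ depends only on $T'G$. Put $D=G-G^*$. Then $D\in\ker T'$ and $Q(G-D)\le Q(G)$. For any fixed $g$,
\begin{align*}
\pi_\eps\{G:Q(G-g)\le Q(G)\}&\le\sum_G\sqrt{\pi_\eps(G)\pi_\eps(G-g)}\\
&=e^{-\eps Q(g)/4}\,\frac{\sum_Ge^{-\eps Q(G-g/2)}}{\sum_Ge^{-\eps Q(G)}}\le e^{-\eps Q(g)/4},
\end{align*}
where the last inequality follows from Poisson summation. Summing over $g\in\ker T'$ and using \eqref{eq:first}, we see that $Q(D)>sw^{-2}$ has probability at most
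\[
\exp(-\eps sw^{-2}/8+sw^{-4})=o(1).
\]

We may therefore condition $G$ on $\|G\|_\infty\le\ell^{0.6}$ and $Q(D)\le sw^{-2}$, an event of probability at least $\frac12$. Then $\|D\|_1\le sw^{-2}$ and $\|D\|_\infty\le2\ell^{0.6}$, and $D$ is independent of $T''$. The pair $(T'G,D)$ determines $G$, and the pair $(T'G,T''G)$ determines $T''D$. So
\[
H(G\mid T'G,T''G)\le H(D\mid T''D).
\]
By Lemma~\ref{lem:gauss} and Lemma~\ref{lem:extract} with $\eta=w^{-2}$, averaging over $T''$ gives
\[
\EE\log\Theta_\eps(\ker T'\cap\ker T'')\ll W\exp\Bigl(-\frac{c_2w^{5/2}}{\log w}\Bigr)+se^{-\ell^{1/4}}\ll se^{-21w}.
\]
Since $\Lambda\subset\ker T'\cap\ker T''$, Markov's inequality completes the proof.
\end{proof}

\end{document}
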